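\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\title[A short proof of division]{A short proof of division in group rings of surface groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of Avramidi's division algorithm for group rings of high genus surface groups. It subtracts one translate of the divisor at a time, and all of its estimates are instances of the four point inequality. It applies to any group acting on $\mathbb H^n$ with infimum displacement at least $14$.
\end{abstract}
\maketitle

\section{Introduction}

The aim of this note is to derive the division algorithm of \cite{avramidi} directly from Gromov's definition of hyperbolicity.

\subsection*{On division}
Long division of Laurent polynomials leaves a remainder whose support has smaller diameter than that of the divisor. One can ask for the same thing in the group ring of any group acting freely on a metric space. Write $|x|$ for the diameter of the support of $x$, and call $x$ and $y$ {\it related} if $ax+by=0$ for some group ring elements $(a,b)\neq(0,0)$. For free groups, division of related elements goes back to Cohn \cite{cohn}, and Hog-Angeloni \cite{hogangeloni} proved it by working on a tree. Avramidi \cite[Theorem 1]{avramidi} proved it for surfaces of genus $\geq e^{1000000}$, measuring diameters in a hyperbolic metric of systole $\geq 2000$. The following statement contains his.

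\begin{theorem}[Division for surface groups]\label{surface}
Let $\Sigma$ be a closed surface, orientable or not, of genus $\geq e^{6000}$. Let $\Gamma=\pi_1\Sigma$ and let $k$ be a field. Then $\Sigma$ has a hyperbolic metric of systole $\geq 14$, and for every such metric the following holds. If $x$ and $y\neq0$ are related elements of $k\Gamma$, then $x=qy+r$ for some $q,r\in k\Gamma$ with $r=0$ or $|r|<|y|$.
\end{theorem}

The genus matters only for the existence of the metric. The division itself takes place in any geodesic metric space $H$ in which, for some $\delta\geq0$, all points satisfy the {\it four point inequality}
\begin{equation}\label{four}
d(p,p')+d(u,v)\leq\max\{d(p,u)+d(p',v),\ d(p',u)+d(p,v)\}+\delta.
\end{equation}
Trees satisfy it with $\delta=0$. By a theorem of Nica and \v Spakula \cite[Theorems 4.2 and 5.1]{nicaspakula}, $\mathrm{CAT}(-1)$ spaces, and in particular $\mathbb H^n$, satisfy it with $\delta=2\log 2<1.4$.\footnote{Our $\delta$ is twice the constant in the definition by Gromov products.}

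\begin{theorem}[Division for large displacement]\label{main}
Let $\Gamma$ act isometrically on such a space $H$ with infimum displacement $>10\delta$, so that every ball meets every orbit in a finite set. Let $k$ be a field. If $x$ and $y\neq0$ are related elements of $k\Gamma$, then $x=qy+r$ for some $q,r\in k\Gamma$ with $r=0$ or $|r|<|y|$.
\end{theorem}

In $\mathbb H^n$ the finiteness condition is automatic, and displacement $\geq14$ is enough. The proof in \cite{avramidi} asks for $1475$.

\subsection*{On earlier proofs}
Like the earlier arguments, ours puts all the terms of the relation in a ball and studies how they cancel near its boundary. This idea comes from Hog-Angeloni \cite{hogangeloni} and from Delzant's work on zero divisors \cite{delzant}.

Avramidi cancels all the points of $x$ near the boundary at once, using many translates of $y$. To see that the diameter drops, he locates barycenters by fellow traveling, works with two boundary layers of different widths, and gives separate arguments for small and large $|x|-|y|$. Avramidi and Delzant \cite{avramididelzant} later obtained an algorithm for any number $n$ of elements, given enough displacement, by an induction on $n$ and an analysis of the graph recording which translates meet near the boundary. We do not reprove that more general result. Our two geometric lemmas are close relatives of estimates in these papers, and we point out the sources as we go.

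\subsection*{One translate at a time}
The simplification comes from not asking the diameter to drop at each step. We cancel one endpoint $u$ of one diameter of $x$, using one translate of $y$, and show that either the diameter or the {\it number of pairs realizing it} goes down. Every point in play is then within $|x|$ of the same point $u$, so one four point inequality, involving $u$ and the center of the ball, controls each new distance.

\subsection*{Plan of the paper}
Section \ref{geometry} contains the two lemmas and Section \ref{division} the proof of Theorem \ref{main}. Section \ref{genus} passes to surfaces.

\subsection*{Notation and terminology}
The {\it infimum displacement} is the infimum of $d(p,\gamma p)$ over $p\in H$ and $1\neq\gamma\in\Gamma$. Fix any point $o\in H$ and identify $\gamma$ with $\gamma o$. The {\it support} of $x=\sum x_\gamma\gamma$ is the finite set $X=\{\gamma o: x_\gamma\neq0\}$, so the support of $\gamma x$ is $\gamma X$. Likewise $Y$ and $Z$ are the supports of $y$ and $z$. For $x\neq0$, the {\it diameter} $|x|=|X|$ is the maximum of $d$ on $X\times X$, and the elements of $X\times X$ attaining it are the {\it diametral pairs}.

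\section{Tree-like estimates in a ball}\label{geometry}

Let $\Gamma$ and $H$ be as in Theorem \ref{main}, and let $B$ be the closed ball of radius $R$ about $o$. Define the {\it depth} of a point by
$$
h(p)=R-d(o,p),
$$
and call $p$ {\it shallow} if $0\leq h(p)\leq2\delta$. With $v=o$, inequality (\ref{four}) becomes
\begin{equation}\label{through}
d(p,p')\leq\max\{d(p,u)-h(p'),\ d(p',u)-h(p)\}+h(u)+\delta.
\end{equation}
We call this {\it estimating $d(p,p')$ through $u$}.

\subsection{Diameters and midpoints}
The following facts are standard; compare \cite[Section 3]{avramidi} and \cite[Section 2]{avramididelzant}.

\begin{lemma}\label{midpoint}
Let $X\subset B$ be a finite set of diameter $D$. Let $(u,v)$ be a diametral pair with $h(u)\leq h(v)$, and let $m$ be a midpoint of $u$ and $v$. Then for every $p\in X$,
$$
h(u)\leq h(p)+\delta,\qquad d(m,p)\leq D/2+\delta,\qquad h(m)\geq D/2-\delta.
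$$
\end{lemma}

\begin{proof}
Apply (\ref{four}) to $(u,v)$ together with $(o,p)$, $(m,p)$ and $(o,m)$ in turn:
\begin{align*}
d(o,p)+D&\leq d(o,u)+D+\delta,\\
d(m,p)+D&\leq D/2+D+\delta,\\
d(o,m)+D&\leq R+D/2+\delta.\qedhere
\end{align*}
\end{proof}

\subsection{Different translates have distant shallow points}
Delzant \cite{delzant} showed that two translates of a set cannot meet on the boundary of a ball containing both. We need the following stronger form. Its proof compares midpoints, in the way that centers are compared in \cite[Section 3]{avramidi} and \cite[Section 3]{avramididelzant}.

\begin{lemma}[Separation]\label{separation}
Let $X$ be a finite set and $\gamma\neq1$, and suppose that $X$ and $\gamma X$ lie in $B$. If $p\in X$ and $p'\in\gamma X$ are shallow, then $d(p,p')>|X|+2\delta$.
\end{lemma}

\begin{proof}
Put $D=|X|$ and suppose $d(p,p')\leq D+2\delta$. Let $m$ be a midpoint of a diametral pair of $X$. Lemma \ref{midpoint} applies to $X$ with $m$, and to $\gamma X$ with $\gamma m$. Estimating first through $p$ and then through $p'$ gives
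\begin{align*}
d(m,p')&\leq\max\{d(m,p)-h(p'),\ d(p',p)-h(m)\}+3\delta\\
&\leq\max\{D/2+\delta,\ D/2+3\delta\}+3\delta=D/2+6\delta,\\
d(m,\gamma m)&\leq\max\{d(m,p')-h(\gamma m),\ d(\gamma m,p')-h(m)\}+3\delta\\
&\leq\max\{7\delta,\ 2\delta\}+3\delta=10\delta.
\end{align*}
But $\gamma$ moves every point by more than $10\delta$.
\end{proof}

\section{Proof of the division algorithm}\label{division}

We now prove Theorem \ref{main}.

\subsection{Setup}
Suppose, for a contradiction, that every element of the coset $x+k\Gamma y$ is non-zero and has diameter $\geq|y|$. Each element of the coset is related to $y$, because $ax+by=0$ gives the non-trivial relation $a(x-qy)+(b+aq)y=0$. Every diameter has the form $d(o,\gamma o)$, so only finitely many occur below any bound. We may therefore assume that
\begin{itemize}
\item $x$ has the least diameter $D\geq|y|$ in its coset and, subject to this, the fewest diametral pairs.
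\end{itemize}

Write out the relation as
$$
\sum a_\gamma\gamma x+\sum b_\rho\rho y=0.
$$
Call the sets $\gamma X$ with $a_\gamma\neq0$ the {\it $x$-translates}, and the sets $\rho Y$ with $b_\rho\neq0$ the {\it $y$-translates}. Let $B$ be the smallest closed ball about $o$ containing all of them. By Lemma \ref{separation}, a shallow point occurs in at most one term of each sum. Since the total is zero,
\begin{itemize}
\item[$(*)$] a shallow point of any translate lies in exactly one $x$-translate and exactly one $y$-translate, and these two terms cancel there.
\end{itemize}

\subsection{Cancelling one endpoint}
Some translate contains a point of depth $0$, so by $(*)$ some $x$-translate $\gamma X$ does. By Lemma \ref{midpoint}, $\gamma X$ has a diametral pair $(u,v)$ with $h(u)\leq\delta$. Let $\rho Y$ be the $y$-translate containing $u$, and set
$$
z=a_\gamma\gamma x+b_\rho\rho y.
$$
Since $u$ lies in both $\gamma X$ and $\rho Y$, every point of $Z$ is within $D$ of $u$.

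\medskip
\noindent{\bf Claim 1:} No shallow point of $\rho Y$ is in $Z$. In particular, $u\notin Z$.

\begin{proof}
Such a point is within $|y|\leq D$ of $u\in\gamma X$. By Lemma \ref{separation}, the $x$-translate containing it must be $\gamma X$. So it cancels in $z$, by $(*)$.
\end{proof}

\noindent{\bf Claim 2:} If $p\in Z\cap\rho Y$ and $p'\in Z$, then $d(p,p')<D$.

\begin{proof}
Estimate $d(p,p')$ through $u$. As $h(u)\leq\delta$, it is enough by (\ref{through}) to show
$$
d(p',u)-h(p)<D-2\delta\qquad\text{and}\qquad d(p,u)-h(p')<D-2\delta.
$$
The first inequality holds because $p$ is not shallow, by Claim 1. The second holds in the same way if $p'$ is not shallow. If $p'$ is shallow, then by $(*)$ and Claim 1 it lies in a $y$-translate other than $\rho Y$, and Lemma \ref{separation} gives
\[
d(p,u)-h(p')\leq|y|<d(p',u)-2\delta\leq D-2\delta.\qedhere
\]
\end{proof}

By Claim 2, any pair of points of $Z$ at distance $\geq D$ is a diametral pair of $\gamma X$. By Claim 1, the pair $(u,v)$ is not among them. So either $z=0$, or $|z|<D$, or $|z|=D$ and $z$ has fewer diametral pairs than $x$. The same is then true of $(a_\gamma\gamma)^{-1}z$, which belongs to $x+k\Gamma y$. This contradiction proves Theorem \ref{main}. \qed

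\begin{remark}
The proof is an algorithm. As long as $x\neq0$ and $|x|\geq|y|$, replace $x$ by $x+a_\gamma^{-1}b_\rho\,\gamma^{-1}\rho\,y$ and update the relation. As in long division of polynomials, each step contributes one monomial to the quotient.
\end{remark}

\section{From displacement to genus}\label{genus}

The fundamental group of a closed hyperbolic surface acts on $\mathbb H^2$ with infimum displacement equal to the systole, the length of a shortest closed geodesic. Since $14>20\log2$, Theorem \ref{main} applies to every metric of systole $\geq14$. In particular it applies to the metrics used in \cite{avramidi}, which are taken there from Buser \cite{buser}, and so we have recovered Avramidi's theorem.\footnote{With Buser's bound in the form quoted in \cite{avramidi}, systole $\geq2\sqrt{\log g}$ in genus $g$, an orientable surface of genus $\geq e^{49}$ suffices.}

To make Theorem \ref{surface} independent of that reference, and to include non-orientable surfaces, we construct a metric directly. The ingredients are old. Gluing pairs of pants along a graph of large girth is Buser's idea, and the argument producing the graph is that of Erd\H os and Sachs \cite{erdossachs}.

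\begin{lemma}
A closed surface $\Sigma$ of genus $\geq e^{6000}$ has a hyperbolic metric of systole $\geq14$.
\end{lemma}

\begin{proof}
Put $N=8000$ and $n=-\chi(\Sigma)$, so that $n>6\cdot2^N$.

{\it The graph.} Add to an $n$-cycle the largest possible number of chords with disjoint endpoints, subject to having no cycle of length $<N$. Suppose two vertices $v,v'$ still have degree two. A ball of radius $N$ has fewer than $3\cdot2^N$ vertices, so some vertex $s$ is at distance $>N$ from both. If $s$ has degree two, add the chord $sv$. Otherwise replace its chord $st$ by $sv$ and $tv'$. A new cycle contains an old path from $s$ or $t$ to $\{v,v'\}$, or an old path from $s$ to $t$ avoiding $st$, so it has length $\geq N$. This contradicts maximality. Hence all vertices have degree three, with one exception when $n$ is odd.

{\it The surface.} Take the right-angled hyperbolic hexagon with three alternate sides of length $14$. Its other sides, the {\it seams}, have length $w$ with $\cosh w=\cosh14/(\cosh14-1)$, so $w>0.0018$ and $Nw>14$. Doubling along the seams gives a pair of pants with cuffs of length $28$. In it, different cuffs are at distance $w$ and different seams are at distance $14$. Each point of a cuff is within $7$ of an adjacent seam, so it is at distance $\geq7$ from the opposite seam.

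Glue $n$ such pairs of pants according to the graph. If $n$ is odd, identify antipodal points of the remaining cuff. If $n$ is even, make all the gluings respect orientations, and reverse one on the $n$-cycle if $\Sigma$ is non-orientable. The result is a hyperbolic surface homeomorphic to $\Sigma$.

{\it The systole.} A closed geodesic running along a cuff has length $\geq14$. So does one that misses the cuffs, since it passes from one seam to another. Any other closed geodesic is cut by the cuffs into arcs, each in one pair of pants. An arc with both ends on the same cuff must meet the opposite seam, since otherwise it could be homotoped into that cuff, so it has length $\geq14$. If there is no such arc, the geodesic traces a closed walk in the graph that can backtrack only at the exceptional vertex. This walk contains a cycle, so there are at least $N$ arcs, of total length $\geq Nw>14$.
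\end{proof}

Together with Theorem \ref{main}, this proves Theorem \ref{surface}.

\end{document}
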